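# A Short Proof of Qualitative Termination for One-Counter Stochastic Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brázdil, Brožek and Etessami proved that deciding whether a one-counter simple stochastic game has termination value 1 is in NP ∩ coNP, and is in P when there is only one player. We give a short, direct proof. It rests on one alternative: in every game, one of the two players has a certificate made of linear inequalities. We obtain the alternative by charging the player who opposes termination a small fee for each random move, unless she lets her opponent make that move. The only outside tools are Banach's fixed point theorem, linear programming and two textbook facts about supermartingales. The same certificates give a Turing reduction to Condon's problem and recover the known bounds for quantitative limit objectives.

## 1 Introduction

Adding an unbounded counter to a finite stochastic game gives a basic model of a queue or a budget under adversarial control. In a **one-counter simple stochastic game (OC-SSG)**, each of finitely many control states is random or belongs to one of two players, Max (he) and Min (she). Every transition changes the counter by at most 1. Max wants the run to *terminate*, that is, to reach counter value 0, and Min wants to prevent this. A game without Min is a *maximizing* one-counter Markov decision process (**OC-MDP**), and a game without Max is a *minimizing* one.

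Our purpose is to reprove the main theorem of Brázdil, Brožek and Etessami.

**Theorem 1 (Qualitative termination [BBE10, Theorem 1]).** *Given an OC-SSG, a control state $s$ and a counter value $j>0$, the question whether the termination value at $(s,j)$ equals 1 is in* NP ∩ coNP. *For maximizing and for minimizing OC-MDPs it is in* P.

The difficulty lies in zero drift. A fair random walk terminates almost surely and a constant counter never does, although both have mean payoff 0. We separate them by changing the rules:

> At a random state, Min either pays a fee $\varepsilon$ to have the move drawn at random, or pays nothing and lets Max choose it.

If the drift is positive, she can afford a small fee. If the counter cannot fluctuate, she loses nothing by letting Max choose. In a fair walk, both options give negative drift. Lemma 7 turns this observation into certificates for arbitrary two-player games.

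The original proof passes through the following second theorem. Our proof does not need it, and the appendix derives it from the same certificates.

**Theorem 2 ([BBE10, Theorem 2]).** *Let the objective be that the counter has $\liminf=-\infty$, or that it has $\liminf=+\infty$. Deciding whether the value is $>q$ (or $\ge q$) for a given rational $q$ is in* NP ∩ coNP. *For OC-MDPs the value is computable in polynomial time.*

The paper [BBE10] also reduces Condon's threshold problem for finite reachability games [Con92] to qualitative termination, and leaves the converse open. Corollary 12 gives a converse under Turing reductions.

**Related work.** The proof in [BBE10] first establishes memoryless optimal strategies for several limit objectives. For this it uses general theorems on submixing objectives [Gim07], on tail objectives [GH10] and on lifting from one player to two [GZ09]. It adds a random-walk analysis and a memory-elimination argument. It then calls on algorithms for mean-payoff MDPs and non-stochastic counter games, and on the solution of the maximizing case in [BBEKW10]. We use none of these results.

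Later work covers parts of that route. Gimbert and Kelmendi [GK14] obtain memoryless strategies for Max directly in two-player games, but Min's objective is not submixing. Baier et al. [BBDGS18] classify the end components of weighted one-player games. Mayr et al. [MSTW21] combine the limit objective with parity, again by lifting from MDPs.

Several of our ingredients are known, although we prove them here.

- The split at counter value $|V|$, with a finite game below it, comes from [BBEKW10, BBE10].
- Martingales of the form "counter plus potential" appear in [BKK11, BBEK13].
- Max's certificate is an instance of the supermartingale-and-variant rules for almost-sure termination [MMKK18, MS24].
- The first step of Lemma 7 is a case of the nonlinear Collatz–Wielandt property [Nus86; AGG12, Lemma 2.8], which [AGS18] applies to stochastic games.
- Removing winning regions with their attractors is standard for parity games. Handing random moves to the players also occurs there [CJH03].

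To our knowledge, the fee and the resulting alternative are new.

**Open problems.** Whether the two-player problem is in P is, by Corollary 12, the same question as for Condon's games. Our method does not address exact *quantitative* termination, which is Positivity-hard already for OC-MDPs [PB23].

**Outline of paper.** Section 2 gives the definitions. Section 3 solves the problem for large counter values, and Section 4 deduces Theorem 1. The appendix concerns only Theorem 2.

## 2 Preliminaries

**Definition 3.** An **OC-SSG** $\mathcal G$ has a finite set $V$ of states, partitioned into Max, Min and random states, and a finite set of transitions $e:v\to u$ with rewards $r(e)\in\{-1,0,1\}$. Every state has an outgoing transition. The transitions out of a random state have positive rational probabilities $p(e)$ with sum 1.

Let $n=|V|$, and let $p_{\min}$ be the least transition probability (1 if there is none). A *strategy* maps each finite path ending in a state of its owner to a distribution on the outgoing transitions. It is *memoryless* if it picks one fixed transition at each state.

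In a run from the *configuration* $(s,j)$, let $v_t$ be the state after $t$ steps. The counter $C_t$ is $j$ plus the sum of the first $t$ rewards. The run *terminates* if $C_t=0$ for some $t$. The termination value is
$$\mathrm{Val}(s,j)=\sup_\sigma\inf_\pi\ \mathbb P^{\sigma,\pi}(\text{the run from }(s,j)\text{ terminates}),$$
where $\sigma$ ranges over Max's strategies and $\pi$ over Min's.

**Fact 4** (see [Sch86] and [Dur19]).

1. *For a finite system of strict and non-strict rational linear inequalities, one can decide solvability, and find a solution if there is one, in polynomial time.*
2. *If $Ax\le b$ has no solution, then some $y\ge0$ satisfies $y^{\top}A=0$ and $y^{\top}b<0$.*
3. *A nonnegative supermartingale $(Z_t)$ converges almost surely to a finite limit, and $\mathbb P(\exists t:Z_t\ge a)\le \mathbb E Z_0/a$ for $a>0$.*

Min *secures* an event if some strategy of hers gives it probability at least some fixed $\delta>0$ against every strategy of Max. A configuration is *safe* if Min secures non-termination from it. Safe configurations have value less than 1. Put
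$$L_j=\{v : (v,j)\text{ is safe}\},\qquad L=L(\mathcal G)=\bigcup_{j\ge 0} L_j .$$
A strategy witnessing safety also works for larger counter values. Hence $\emptyset=L_0\subseteq L_1\subseteq\cdots$. Since $V$ is finite, a single constant $\delta_0>0$ serves for all safe configurations.

For a set $B$ of configurations, let $\mathrm{Good}(B)$ be the event that the run either never visits $B$ or first visits it at a safe configuration.

**Lemma 5.** *Let $B\supseteq V\times\{0\}$. A configuration is safe if and only if Min secures $\mathrm{Good}(B)$ from it.*

*Proof.* Suppose Min secures $\mathrm{Good}(B)$ with constant $\delta$. On first entering $B$ at a safe configuration, she switches to a strategy witnessing its safety. This secures non-termination with constant $\delta\delta_0$.

Conversely, let $\pi$ secure non-termination with constant $\delta$, and fix $\sigma$ and $\eta>0$. After any path that first enters $B$ at an unsafe configuration, Max has a reply to the continuation of $\pi$ that holds the probability of non-termination below $\eta$. Inserting these replies into $\sigma$ does not change the probability of $\mathrm{Good}(B)$. So $\delta\le\mathbb P^{\sigma,\pi}(\mathrm{Good}(B))+\eta$ for every $\eta>0$. ∎

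## 3 The limit objective

In this section we compute $L$. We also show that from outside $L$ Max terminates almost surely, however large the counter is.

For a real function $h$ on states, a transition $e:v\to u$ and a random state $w$, write
$$\Delta_h(e)=r(e)+h(u)-h(v),\qquad \Delta_h(w)=\sum_{e\text{ out of }w}p(e)\,\Delta_h(e).$$
These are the change and the expected change of $C_t+h(v_t)$ in one step.

**Definition 6.** A **Max-certificate** consists of a memoryless strategy $\sigma$ for Max and functions $g,h:V\to\mathbb R$ such that:

- every transition $e$ chosen by $\sigma$ or leaving a Min state has $\Delta_g(e)\le0$ and $\Delta_h(e)<0$;
- every random state $v$ has $\Delta_g(v)\le0$, and has a transition $e$ with $\Delta_h(e)<0$.

A **Min-certificate** consists of a nonempty set $D\subseteq V$ and a function $h:D\to\mathbb R$ such that, for every $v\in D$:

- if $v$ is a Min state, some transition $e$ out of $v$ stays in $D$ and has $\Delta_h(e)\ge0$;
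- if $v$ is a Max state, every transition $e$ out of $v$ stays in $D$ and has $\Delta_h(e)\ge0$;
- if $v$ is random, all its transitions stay in $D$, and either $\Delta_h(v)>0$ or all of them have $\Delta_h(e)\ge0$.

**Lemma 7 (The alternative).** *Every game has a Max-certificate or a Min-certificate.*

*Proof.* Assume there is no Min-certificate. For $\varepsilon>0$, the one-step operator of the game with fees is
$$
(T_\varepsilon x)(v)=\begin{cases}
\min_e\,(r(e)+x(u)) & v\text{ a Max state},\\[2pt]
\max_e\,(r(e)+x(u)) & v\text{ a Min state},\\[2pt]
\max\Big\{\sum_e p(e)(r(e)+x(u))-\varepsilon,\ \ \min_e\,(r(e)+x(u))\Big\} & v\text{ random},
\end{cases}
$$
where $e:v\to u$ ranges over the transitions out of $v$. This operator is monotone and commutes with adding a constant, so it is nonexpansive in the maximum norm. The same formula defines a continuous map on $[-\infty,\infty)^V$.

*Step 1: some $h\in\mathbb R^V$ satisfies $T_\varepsilon h<h$ in every coordinate.* For $0<\lambda<1$, Banach's theorem gives $x_\lambda\in\mathbb R^V$ with $x_\lambda=T_\varepsilon(\lambda x_\lambda)$. Let $m_\lambda$ be its largest coordinate. If $m_\lambda<0$ for some $\lambda$, then $h=\lambda x_\lambda$ satisfies $T_\varepsilon h=x_\lambda<h$.

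Otherwise, for every $\lambda$ the vector $y_\lambda=x_\lambda-m_\lambda$ satisfies
$$T_\varepsilon(\lambda y_\lambda)=x_\lambda-\lambda m_\lambda\ge y_\lambda .$$
Let $y$ be a limit point of $y_\lambda$ in the compact space $[-\infty,0]^V$ as $\lambda\to1$. Then $\max y=0$ and $T_\varepsilon y\ge y$. On the nonempty set $D=\{v:y(v)>-\infty\}$, this inequality makes $(D,y)$ a Min-certificate. In particular, at a random state both terms of the maximum are $-\infty$ unless all successors lie in $D$. This contradicts our assumption.

*Step 2: let the fee vanish.* The vector $h$ of Step 1, with a strategy $\sigma$ that attains the minima at Max states, meets all the conditions on $h$ in a Max-certificate. It also solves the following linear system in the unknown $g$:
$$\Delta_g(e)\le0\quad(e\text{ chosen by }\sigma\text{ or leaving a Min state}),\qquad \Delta_g(v)\le\varepsilon\quad(v\text{ random}).$$
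There are finitely many memoryless strategies, so one $\sigma$ occurs for arbitrarily small $\varepsilon$. Its system is then solvable for $\varepsilon=0$ too, because a refutation as in Fact 4(2) would remain valid for all small $\varepsilon>0$. A solution $g$, with $\sigma$ and any $h$ that produced $\sigma$, is a Max-certificate. ∎

A state is *attracted* to $X\subseteq V$ if it is a Min or random state with a transition into $X$, or a Max state with all its transitions into $X$. Call $X$ *closed* if it contains every state attracted to it. Deleting a closed set $X\ne V$ leaves a game $\mathcal G\setminus X$ in which only Max states have lost transitions.

**Lemma 8 (Soundness).** *Let $X\neq V$ be closed.*

1. *If $(\sigma,g,h)$ is a Max-certificate of $\mathcal G\setminus X$, then in $\mathcal G$ the strategy $\sigma$ terminates almost surely from every $(v,j)$ with $v\notin X$, against every strategy of Min.*
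2. *If $X\subseteq L$ and $(D,h)$ is a Min-certificate of $\mathcal G\setminus X$, then $D\subseteq L$.*

*Proof.* (1) Under $\sigma$ the run stays outside $X$. Stop it at termination. Then $C_t+g(v_t)-\min g$ is a nonnegative supermartingale. It converges, so the counter is almost surely bounded. It therefore suffices to show, for each integer $b$, that the counter stays in $[1,b]$ forever with probability 0.

Call a transition $e$ *descending* if $\Delta_h(e)<0$. After any history, the next transition is descending with probability at least $p_{\min}$. Each descending transition lowers $C_t+h(v_t)$ by at least a fixed positive amount, and $h$ is bounded. So for some $N$, any $N$ consecutive descending transitions lower the counter by at least $b$. The probability of staying in $[1,b]$ for $mN$ steps is thus at most $(1-p_{\min}^N)^m$, which tends to 0.

(2) Choose $\theta>0$ so small that
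$$\sum_{e\text{ out of }v}p(e)\exp(-\theta\Delta_h(e))\le1\qquad\text{for every random }v\in D .$$
This is possible because either every exponent is at most 0, or the sum has value 1 and derivative $-\Delta_h(v)<0$ at $\theta=0$.

Fix $k$ with $L_k=L$, and start at $(v,j)$ with $v\in D$ and $j>k$. Let Min use the certificate's transitions in $D$. The run can leave $D$ only by a move of Max into $X$. Put $Z_t=\exp(-\theta(C_t+h(v_t)))$ before the run leaves $D$, and $Z_t=0$ from then on. This is a nonnegative supermartingale against every strategy of Max.

Let $B$ consist of the configurations with state outside $D$ or counter at most $k$. If the first visit to $B$ is outside $D$, its state is in $X\subseteq L_k$ and its counter is at least $k$, so it is safe. If it is inside $D$, then at that time $Z_t\ge\exp(-\theta(k+\max h))$. By Fact 4(3), $\mathrm{Good}(B)$ fails with probability at most
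$$\exp\big(-\theta(j+h(v)-k-\max h)\big).$$
For large $j$ this is less than 1, and Lemma 5 shows that $(v,j)$ is safe. ∎

Taking $X=\emptyset$ shows that no game has both kinds of certificate.

**Lemma 9 (Finding certificates).**

1. *Certificates can be checked in polynomial time, and a game with a certificate has one of the same kind and of polynomial size.*
2. *For an OC-MDP, one can find a Min-certificate, or determine that there is none, in polynomial time.*

*Proof.* (1) Fix the discrete data: $\sigma$ or $D$, and the transition or option used at each state. What remains is a system of linear inequalities, so Fact 4(1) applies.

In particular, we can compute a number $K$ of polynomial bit size with the following property. If $D$ carries a Min-certificate, then it carries one with
$$|\Delta_h(e)|\le K\ \text{ for all }e\text{ inside }D,\qquad \Delta_h(v)\ge1/K\ \text{ whenever }\Delta_h(v)>0.\tag{$*$}$$

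(2) *Maximizing OC-MDPs.* No transition leaves the set of a Min-certificate. So this set contains a bottom strongly connected component of the transition graph, and the certificate restricts to that component. For each such component $D$, solve the linear system
$$\Delta_h(e)\ge0\quad(e\text{ out of a Max state of }D),\qquad \Delta_h(e)+K^2\Delta_h(v)\ge0\quad(e\text{ out of a random }v\in D).$$
A certificate satisfying $(*)$ is a solution. Conversely, every solution is a certificate: averaging the constraints at a random $v$ gives $\Delta_h(v)\ge0$, and if $\Delta_h(v)=0$ they say that all $\Delta_h(e)\ge0$.

*Minimizing OC-MDPs.* We first decide which certificate exists. The conditions on $g$ in a Max-certificate form a single linear system. If it has no solution, Lemma 7 shows that a Min-certificate exists.

Otherwise take a solution $g$, and call $e$ *flat* if $\Delta_g(e)=0$. Starting with $D=V$, repeatedly delete one state of either of these kinds:

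- a Min state with no flat transition into $D$;
- a random state with a transition that is not flat or leaves $D$.

If the final $D$ is nonempty, then $(D,g)$ is a Min-certificate. If it is empty, let $\rho(v)$ be the time at which $v$ was deleted. Every transition of a Min state either has $\Delta_g(e)<0$, or is flat and decreases $\rho$. Every random state $v$ has at least one such transition, because $\Delta_g(v)\le0$. Hence $g$ and $h=g+\eta\rho$ form a Max-certificate for small $\eta>0$.

*From deciding to finding.* Suppose a Min-certificate exists. For each Min state in turn, delete all its transitions but one, using the decision procedure to ensure that a Min-certificate still exists. Some choice works, since a certificate needs at most one transition per Min state. At the end, giving the Min states to Max does not change the conditions. The maximizing case then finds a Min-certificate, and it is also one for the original game. ∎

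**Proposition 10.** *Max has a memoryless strategy that terminates almost surely from every $(v,j)$ with $v\notin L$. For OC-MDPs, $L$ is computable in polynomial time. For OC-SSGs, there is a nondeterministic polynomial-time algorithm that always has a successful computation and outputs $L$ on every successful computation.*

*Proof.* Start with $X=\emptyset$ and repeat the following steps.

1. Add attracted states to $X$, one at a time, until $X$ is closed.
2. If $X=V$, or $\mathcal G\setminus X$ has a Max-certificate, return $X$.
3. Otherwise take a Min-certificate $(D,h)$ of $\mathcal G\setminus X$, which exists by Lemma 7, and add $D$ to $X$.

The inclusion $X\subseteq L$ is invariant. For step 3 this is Lemma 8(2). For step 1, let $L_k=L$ and let $v$ be attracted to $X$. From $(v,k+1)$, Min can ensure that the next configuration is safe with probability at least $p_{\min}$, so $v\in L$.

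Step 3 is executed at most $n$ times. On return, Lemma 8(1) provides Max's strategy outside $X$, and therefore $X=L$. For OC-MDPs, Lemma 9(2) implements steps 2 and 3. For OC-SSGs, guess each certificate and check it by Lemma 9(1), failing if the check fails. ∎

## 4 Termination

It remains to handle a given initial counter value.

**Lemma 11.** $L_n=L$.

*Proof.* Apply Lemma 5 with $B=V\times\{0,\dots,j\}$. It shows that $v\in L_{j+1}$ if and only if Min secures the following event from $v$: the accumulated reward never equals $-1$, or the state lies in $L_j$ when it first does. This condition depends on $j$ only through the set $L_j$. Hence $L_j=L_{j+1}$ implies $L_{j+1}=L_{j+2}$. An increasing chain of subsets of $V$ with this property is constant from index $n$ on. ∎

**Proof of Theorem 1.** Compute $L$ by Proposition 10. Suppose first that $j\ge n$. If $s\in L$, then $(s,j)$ is safe by Lemma 11, so $\mathrm{Val}(s,j)<1$. If $s\notin L$, then $\mathrm{Val}(s,j)=1$ by Proposition 10.

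For $0<j<n$, define a game $\mathcal H$ on $V\times\{0,\dots,n\}$.

- For $0<i<n$, the state $(v,i)$ has the same type as $v$. Each $e:v\to u$ gives a transition $(v,i)\to(u,i+r(e))$ with reward 0, and with probability $p(e)$ if $v$ is random.
- For $i\in\{0,n\}$, the state $(v,i)$ is random and has only a self-loop. If $i=0$ or $v\notin L$, we call it a *target* and give the loop reward $-1$. Otherwise the loop has reward 0.

From any positive counter value, a run of $\mathcal H$ terminates exactly when it reaches a target. Apply Proposition 10 to $\mathcal H$.

If $(s,j)\notin L(\mathcal H)$, Max can reach a target almost surely. Playing the same way in $\mathcal G$, he almost surely terminates or reaches a state outside $L$, from which he can terminate almost surely. Thus $\mathrm{Val}(s,j)=1$.

If $(s,j)\in L(\mathcal H)$, Min secures avoiding the targets. The other configurations in $B=V\times\{0,n\}$ are safe by Lemma 11. So by playing the same way in $\mathcal G$ she secures $\mathrm{Good}(B)$, and Lemma 5 gives $\mathrm{Val}(s,j)<1$.

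The game $\mathcal H$ has polynomial size, and it is an OC-MDP whenever $\mathcal G$ is. So for OC-MDPs the whole computation takes deterministic polynomial time. For OC-SSGs, some nondeterministic computation succeeds and every successful one gives the correct answer. This places the problem in both NP and coNP. ∎

The game with fees also gives the reduction announced in the introduction.

**Corollary 12.** *Qualitative termination for OC-SSGs is polynomial-time Turing reducible to Condon's problem.*

*Proof.* The last paragraph of the proof of Lemma 9 applies equally to two-player games. So it suffices to decide whether a game has a Min-certificate.

Put $\varepsilon=1/K$. Replace each random state $v$ by a Min state with two transitions: one of reward $-\varepsilon$ to a random copy of $v$, and one of reward 0 to a Max copy of $v$. Both copies keep the outgoing transitions of $v$. Let Min maximize the mean payoff, and observe the run at the original states, which it visits at least every second step.

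Given a Min-certificate satisfying $(*)$, Min can make the accumulated reward plus $h$ a submartingale with bounded increments on $D$. So some state has mean-payoff value at least 0. If there is no Min-certificate, Step 1 of Lemma 7 gives $h$ with $T_\varepsilon h<h$. Max can then give the accumulated reward plus $h$ a uniformly negative drift, so all values are negative.

Finally, the values of turn-based stochastic mean-payoff games with rational data in binary can be computed in polynomial time with an oracle for Condon's problem [AM09]. ∎

A recent preprint [OAI26] announces a quasipolynomial algorithm for this mean-payoff question. The reduction would carry that bound over to qualitative termination.

## References

- [AGG12] M. Akian, S. Gaubert, A. Guterman. Tropical polyhedra are equivalent to mean payoff games. *Int. J. Algebra Comput.*, 2012. arXiv:0912.2462.
- [AGS18] X. Allamigeon, S. Gaubert, M. Skomra. Solving generic nonarchimedean semidefinite programs using stochastic game algorithms. *J. Symbolic Comput.*, 2018. arXiv:1603.06916.
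- [AM09] D. Andersson, P. B. Miltersen. The complexity of solving stochastic games on graphs. *ISAAC*, 2009.
- [BBDGS18] C. Baier, N. Bertrand, C. Dubslaff, D. Gburek, O. Sankur. Stochastic shortest paths and weight-bounded properties in Markov decision processes. *LICS*, 2018. arXiv:1804.11301.
- [BBE10] T. Brázdil, V. Brožek, K. Etessami. One-counter stochastic games. *FSTTCS*, 2010, 108–119. arXiv:1009.5636.
- [BBEK13] T. Brázdil, V. Brožek, K. Etessami, A. Kučera. Approximating the termination value of one-counter MDPs and stochastic games. *Inf. Comput.*, 2013. arXiv:1104.4978.
- [BBEKW10] T. Brázdil, V. Brožek, K. Etessami, A. Kučera, D. Wojtczak. One-counter Markov decision processes. *SODA*, 2010. arXiv:0904.2511.
- [BK08] C. Baier, J.-P. Katoen. *Principles of Model Checking*. MIT Press, 2008.
- [BKK11] T. Brázdil, S. Kiefer, A. Kučera. Efficient analysis of probabilistic programs with an unbounded counter. *CAV*, 2011.
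- [CJH03] K. Chatterjee, M. Jurdziński, T. A. Henzinger. Simple stochastic parity games. *CSL*, 2003.
- [Con92] A. Condon. The complexity of stochastic games. *Inf. Comput.*, 1992.
- [Dur19] R. Durrett. *Probability: Theory and Examples*, 5th ed. Cambridge University Press, 2019.
- [GH10] H. Gimbert, F. Horn. Solving simple stochastic tail games. *SODA*, 2010.
- [Gim07] H. Gimbert. Pure stationary optimal strategies in Markov decision processes. *STACS*, 2007.
- [GK14] H. Gimbert, E. Kelmendi. Submixing and shift-invariant stochastic games. arXiv:1401.6575.
- [GZ09] H. Gimbert, W. Zielonka. Pure and stationary optimal strategies in perfect-information stochastic games. Preprint, 2009.
- [Mar98] D. A. Martin. The determinacy of Blackwell games. *J. Symbolic Logic*, 1998.
- [MMKK18] A. McIver, C. Morgan, B. L. Kaminski, J.-P. Katoen. A new proof rule for almost-sure termination. *POPL*, 2018. arXiv:1711.03588.
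- [MS24] R. Majumdar, V. R. Sathiyanarayana. Sound and complete proof rules for probabilistic termination. arXiv:2404.19724.
- [MSTW21] R. Mayr, S. Schewe, P. Totzke, D. Wojtczak. Simple stochastic games with almost-sure energy-parity objectives are in NP and coNP. *FoSSaCS*, 2021. arXiv:2101.06989.
- [Nus86] R. D. Nussbaum. Convexity and log convexity for the spectral radius. *Linear Algebra Appl.*, 1986.
- [OAI26] OpenAI. Turn-based stochastic mean-payoff games in deterministic quasipolynomial time. Preprint, github.com/openai/math, October 2026.
- [PB23] J. Piribauer, C. Baier. Positivity-hardness results on Markov decision processes. arXiv:2302.13675.
- [Sch86] A. Schrijver. *Theory of Linear and Integer Programming*. Wiley, 1986.

## A Appendix: Proof of Theorem 2

Here runs continue below counter value 0. Max's objective $O$ is either $O_1=\{\liminf C_t=-\infty\}$ or $O_2=\{\liminf C_t<+\infty\}$, and Min's objective is its complement. The objective $\liminf C_t=+\infty$ is obtained from $O_2$ by exchanging the players.

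We use the following standard facts.

- These games are determined [Mar98].
- Since $O$ ignores finite prefixes, its values satisfy the one-step optimality equations. Also, a memoryless strategy that wins a subgame almost surely from all its states wins almost all runs that eventually stay in that subgame.
- In a finite MDP, almost every run eventually stays in a maximal end component (MEC). The MECs and the maximal reachability probabilities are computable in polynomial time [BK08, Chapter 10].

**Certificates.** For $O_1$ we use Definition 6. For $O_2$ we drop $h$ from Max-certificates. In Min-certificates for $O_2$ we require $\Delta_h(e)>0$ in the conditions for both players' states, and $\Delta_h(v)>0$ at every random state of $D$.

Lemma 7 holds for $O_2$ by the same two steps. The operator now takes the minimum, maximum or mean of $r(e)+x(u)$, according to the type of the state, and subtracts $\varepsilon$. In Step 2 all right-hand sides become $\varepsilon$.

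Under a Max-certificate, $O$ holds almost surely. For $O_1$, apply Lemma 8(1) to every $j$. For $O_2$, the first paragraph of its proof shows that, for every $j$, almost every run terminates or has a bounded counter. A run tending to $+\infty$ does neither when $j$ is large.

Under a Min-certificate, $O$ fails almost surely from $D$. For $O_1$, the supermartingale $Z_t$ of Lemma 8(2) converges, so the counter is bounded below. For $O_2$, the strict inequalities give $\mathbb E Z_{t+1}\le\kappa\,\mathbb E Z_t$ with $\kappa<1$ when $\theta$ is small. So the limit of $Z_t$ is 0, and $C_t\to+\infty$.

**Dominions.** A *dominion* of a player is a nonempty set of states in which some memoryless strategy of that player keeps the run and wins almost surely.

**Claim.** *For each player $P$, either $P$ has a memoryless strategy that wins almost surely from every state, or the opponent has a dominion.*

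*Proof.* For Max this is the alternative. For Min, run the procedure of Proposition 10 with the certificates for $O$. If it returns $X\ne V$, then $V\setminus X$ is a dominion of Max.

Otherwise, let Min use the transitions that justified each addition to $X$. Given a run, consider the earliest addition that it visits infinitely often. Almost surely this is not an attracted state, since such a state leads to an earlier addition with probability at least $p_{\min}$. So it is the set $D$ of a certificate. Leaving $D$ leads to an earlier addition. Hence the run eventually stays in $D$, and Min wins almost surely. ∎

**Memoryless optimal strategies.** Fix a player $P$, and let $x(v)$ be the value of $P$'s objective at $v$. For each value $a>0$, form a game $\mathcal G_a$ on the class $x^{-1}(a)$. Delete the players' transitions that leave the class. Call a random state an *exit* if it has a transition leaving the class. Replace the transitions of each exit by a self-loop that is winning for $P$, of reward $-1$ for Max or $+1$ for Min.

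Suppose the opponent had a dominion in $\mathcal G_a$. It would contain no exit. Using it in $\mathcal G$, the opponent would win almost surely unless $P$ left the class, necessarily for a state of smaller value. There are finitely many values, so by playing nearly optimally from then on the opponent would hold $P$ to a constant below $a$. This is impossible. By the Claim, $P$ wins $\mathcal G_a$ almost surely with a memoryless strategy.

Let $P$ use these strategies in $\mathcal G$, with arbitrary fixed choices where $x=0$. Then $x(v_t)$ is a bounded submartingale with finitely many values, so almost surely it is eventually constant. Consequently, exits are almost surely visited only finitely often. When the constant is $a>0$, the run thus ends as a run of $\mathcal G_a$, and $P$ wins almost surely. So from $s$, player $P$ wins with probability at least $\mathbb E\lim_t x(v_t)\ge x(s)$, and the strategy is optimal.

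**Algorithms.** Suppose $P$ is the only player, and regard each MEC as a game. If $P$ has a dominion in it, then $P$ can reach that dominion almost surely, and so wins almost surely from the whole MEC. Otherwise the Claim, applied to the opponent, shows that $P$ loses almost all runs that stay in the MEC. Hence $P$'s value is the maximal probability of reaching a MEC of the first kind.

A MEC is of the first kind exactly when it has a certificate for $P$. For $O_1$, Lemma 9 decides this. For $O_2$, one linear system decides it: the system for $g$ if $P$ is Min, and the system for $h$ with $D$ the whole MEC if $P$ is Max. So the values of OC-MDPs are computable in polynomial time.

For two players, a lower bound on the value is verified by guessing a memoryless strategy for Max and solving the remaining MDP. An upper bound is verified in the same way with a strategy for Min. This proves Theorem 2. ∎
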